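\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
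\newcommand{\gs}{\sigma}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title[Longtime diffusion for periodic mean field systems]{A short proof of
longtime diffusion for periodic mean field systems in $\bbR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field systems, McKean-Vlasov process, limit cycle, isochron map,
phase diffusion}
\subjclass[2020]{60K35, 60F17, 35Q84, 82C31}

\begin{document}

\begin{abstract}
Lu\c con and Poquet considered $N$ interacting diffusions in $\bbR^d$ whose
mean-field limit has a stable periodic solution. They proved that the empirical
measure follows this solution up to times of order $N$, with a phase shift that
converges to a Brownian motion with drift. We give a short proof of their theorem,
under weaker hypotheses. A moment bound confines the centered empirical measure to
a compact set. The Arzel\`a-Ascoli theorem then replaces the linearization around
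the cycle and all estimates on stochastic convolutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Consider $N$ particles in $\bbR^d$, each attracted by the mean position
$m_{N,t}=\frac1N\sum_{i=1}^N X_{i,t}$ of the population:
\begin{equation}\label{eq:particles}
\dd X_{i,t}=\big(\gd F(X_{i,t})-K(X_{i,t}-m_{N,t})\big)\dd t
+\sqrt2\,\gs\dd B_{i,t},\qquad i=1,\dots,N.
\end{equation}
The vector field $F$ is smooth and bounded, with bounded derivatives of every
order, and $\gd>0$. The matrices $K=\mathrm{diag}(k_j)$ and
$\gs=\mathrm{diag}(\gs_j)$ have positive diagonal entries. The $B_i$ are independent
standard Brownian motions, independent of the initial positions.

\subsection{Mean-field limit and periodicity}
On bounded time intervals, a particle is approximated for large $N$ by the
McKean-Vlasov process (see \cite{Sznitman})
\begin{equation}\label{eq:McKean}
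\dd\bar X_t=\big(\gd F(\bar X_t)-K(\bar X_t-\bbE[\bar X_t])\big)\dd t
+\sqrt2\,\gs\dd B_t .
\end{equation}
In \cite{LPa}, Lu\c con and Poquet gave conditions under which the evolution of the
law of $\bar X_t$ has an attracting periodic solution $\Gamma$, with a $C^2$
asymptotic phase $\Theta$, called the isochron map. In \cite[Theorem~2.4]{LP} they
described the finite system on the time scale $N$. Its empirical measure at time
$Nt$ is close to $\Gamma_{u_0+Nt+v_{N,t}}$, where $u_0$ is the initial phase and
$v_N$ converges in law to a Brownian motion with constant drift. This is the theorem
that we prove again here.

\subsection{Large times through compactness}
Most of \cite{LP} is spent showing that, after a transient, the empirical measure
stays within $N^{-1/2+\xi}$ of the cycle, for small $\xi>0$. This takes two mild
equations for the empirical measure, regularity estimates for the adjoint of the
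linearized flow, and a second notion of phase built from Floquet projections. The
two stochastic convolutions are controlled by high moments and the
Garsia-Rodemich-Rumsey lemma. Bounds on products of Hermite polynomials are then
used to identify the limit.

None of these tools appears below. By It\^o's formula, the drift and the bracket of
the phase shift are $1/N$ times integrals of fixed functions of the empirical
measure. On the time scale $N$ it is therefore enough to know these functions up to
$o(1)$, and no rate of approach to the cycle is required. This leaves three steps.
\begin{enumerate}
\item Doob's inequality bounds an exponential moment of the centered empirical
measure up to times of order $N$. The measures obeying such a bound form a compact
set, on which the Fokker-Planck vector field is bounded and continuous.
\item On this set, approximate solutions are close to exact ones by the
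Arzel\`a-Ascoli theorem. With high probability the empirical measure is an
approximate solution on each of $O(N)$ time blocks of fixed length, so it follows
the cycle on every block.
\item By uniform continuity, the coefficients in It\^o's formula average out over
each block.
\end{enumerate}
We start from the same deterministic results of \cite{LPa} as \cite{LP} does, since
they define the objects $\Gamma$ and $\Theta$ in the statement. No result proved in
\cite{LP} is used.

\subsection{Related works}
The closest work is \cite{LP}, which contains the only earlier proof of the theorem
that we know of. We keep its functional setting, its Gaussian Lyapunov function, and
its time blocks made of whole periods. Lemma~\ref{lem:dirac} and the fixed-time bound
\eqref{eq:fixed time} are variants of its Lemmas~2.1 and~3.2. As in \cite{LP}, the
phase is studied by applying It\^o's formula to the isochron map. Giacomin, Poquet
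and Shapira \cite{GPS} did this for limit cycles in finite dimension, and
Katzenberger \cite{Katzenberger} used the same device for manifolds of equilibria;
see \cite{AM} for stochastic PDEs. Phase diffusion in a mean-field system was
obtained earlier for plane rotators \cite{Dahms,BGP}.

The ideas in step (2) are also classical. Compactness and uniqueness give a standard
proof of the mean-field limit \cite{Gartner,Sznitman}. Comparing time shifts of a
random path with exact solutions is the ODE method of stochastic approximation
\cite{KC,BH}, which was applied to McKean-Vlasov particle systems in \cite{BHP}.
Iterating a finite-time estimate near an attractor is familiar from \cite{FW}.
Confinement near stable stationary states, for times much longer than $N$, is proved
in \cite{Coppini,Banerjee} on the circle and in \cite{CC} on $\bbR^d$. The last paper
also controls an empirical moment separately, and then uses a linearized mild
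equation. What we add is that the qualitative arguments suffice for the whole
theorem of \cite{LP}, including its Sobolev norm and the identification of the limit.

\section{Setting and main result}

\subsection{Centered variables}
Set $Y_{i,t}=X_{i,t}-m_{N,t}$ and describe the population by
\[
\mu_{N,t}=(p_{N,t},m_{N,t}),\qquad p_{N,t}=\frac1N\sum_{i=1}^N\gd_{Y_{i,t}} .
\]
The letter $\mu$ always stands for a pair $(p,m)$. With $F_m=F(\cdot+m)$, let
\[
G(\mu)=\gd\langle p,F_m\rangle,\qquad V(\mu,y)=\gd F_m(y)-G(\mu)-Ky .
\]
Writing $\bar B=\frac1N\sum_iB_i$, the system \eqref{eq:particles} becomes
\begin{equation}\label{eq:centered}
\begin{aligned}
\dd Y_{i,t}&=V(\mu_{N,t},Y_{i,t})\dd t+\sqrt2\,\gs(\mathrm dB_{i,t}-\mathrm d\bar B_t),\\
\dd m_{N,t}&=G(\mu_{N,t})\dd t+\sqrt2\,\gs\dd\bar B_t .
\end{aligned}
\end{equation}
With $\Delta_\gs=\sum_j\gs_j^2\partial_j^2$, the limit equation is
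\begin{equation}\label{eq:PDE}
\dot\mu_t=\cU(\mu_t),\qquad
\cU(\mu)=\big(\Delta_\gs p-\nabla\cdot(p\,V(\mu,\cdot)),\ G(\mu)\big).
\end{equation}

\subsection{Weighted Sobolev spaces}
For $\theta\in\bbR$ let $w_\theta(x)=\exp(-\frac\theta2\,x\cdot K\gs^{-2}x)$. For
$\theta>0$, the operator $\cL^*_\theta=\Delta_\gs-\theta Kx\cdot\nabla$ is
diagonalized in $L^2_\theta=L^2(w_\theta\dd x)$ by Hermite polynomials. The space
$H^r_\theta$ is defined by the norm $\|(1-\cL_\theta^*)^{r/2}f\|_{L^2_\theta}$, so
polynomials are dense in it. Its dual is $H^{-r}_\theta$, and the pairing
$\langle p,f\rangle$ extends $\int f\dd p$. We write $\|\cdot\|$ for the norms of
$H^{-r}_\theta$ and of $\mathbf H^{-r}_\theta=H^{-r}_\theta\times\bbR^d$. The state
space is the affine subspace
\[
\cE=\{(p,m)\in\mathbf H^{-r}_\theta:\ \langle p,1\rangle=1\}.
\]
We need a single estimate on these spaces. It is proved in Appendix~\ref{app}.

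\begin{lemma}\label{lem:dirac}
Let $r\ge\frac d2+4$ and $0<\theta<\theta'$. The map $y\mapsto\gd_y$ is $C^2$ from
$\bbR^d$ to $H^{-r}_\theta$, and $\|\partial^\alpha\gd_y\|^2\le Cw_{-\theta'}(y)$ for
$|\alpha|\le2$.
\end{lemma}

In particular, if $p$ is a probability measure with
$\langle p,w_{-\theta'}\rangle<\infty$, then
$\partial^\alpha p=\int\partial^\alpha\gd_y\,p(\mathrm dy)$ is a Bochner integral in
$H^{-r}_\theta$ for $|\alpha|\le2$.

\subsection{Periodic solution and isochron map of the limit equation}
Let $\rho$ be the centered Gaussian law with covariance $\gs^2K^{-1}$. As in
\cite{LP}, we assume throughout that the equation $\dot z=\langle\rho,F_z\rangle$ in
$\bbR^d$ has a linearly stable periodic orbit: the Floquet multiplier $1$ is simple
and the others have modulus less than $1$.

Let $e^{t\cL}$ be the dual of the Ornstein-Uhlenbeck semigroup $e^{t\cL_1^*}$. A mild
solution of \eqref{eq:PDE} is a continuous path in $\cE$ such that
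$\dot m_t=G(\mu_t)$ and
\begin{equation}\label{eq:mild}
p_t=e^{t\cL}p_0-\int_0^te^{(t-s)\cL}\,\nabla\cdot
\big(p_s(\gd F_{m_s}-G(\mu_s))\big)\dd s .
\end{equation}
The following deterministic statement is the part of
\cite[Theorems~1.2, 1.4 and~1.6]{LPa} that we use.

\begin{theorem}[\cite{LPa}]\label{th:det}
There is $r_0>0$ such that, given $r\ge r_0$ and $\theta\in(0,1]$, the following
holds for some $\gd_0>0$ and all $\gd\in(0,\gd_0)$.
\begin{enumerate}
\item Each $\mu\in\cE$ is the initial value of a unique maximal mild solution
$t\mapsto T^t\mu$.
\item There is a periodic solution $\Gamma$, of period $T_\gd>0$, whose first
component is a probability measure at all times.
\item The orbit $\cM=\{\Gamma_u:u\in\bbR\}$ has an open neighborhood $\cW$ in $\cE$
carrying a $C^2$ map $\Theta:\cW\to\bbR/T_\gd\bbZ$ with $\Theta(\Gamma_u)=u$. For some
$C_\Theta\ge1$ and $\lambda>0$, and all $\mu\in\cW$ and $t\ge0$,
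\begin{gather}
\|T^t\mu-\Gamma_{\Theta(\mu)+t}\|\le C_\Theta e^{-\lambda t}
\|\mu-\Gamma_{\Theta(\mu)}\|,\label{eq:attract}\\
\Theta(T^t\mu)=\Theta(\mu)+t\quad\text{whenever }T^t\mu\in\cW.\label{eq:iso}
\end{gather}
\end{enumerate}
\end{theorem}

Since $\cM$ is compact, we can fix $\gep_0>0$ such that
\[
\cV=\{\mu\in\cE:\ \dist(\mu,\cM)\le\gep_0\}\subset\cW .
\]
We set $h(\mu)=\|\mu-\Gamma_{\Theta(\mu)}\|$ on $\cW$ and $h=+\infty$ elsewhere. This
function is continuous on $\cW$ and vanishes on $\cM$.

\subsection{Main result}
Let $(e_j)$ be the canonical basis of $\bbR^d$. The finite-size effects are expressed
through
\[
\zeta_j(\mu,y)=\gs_j\,(\partial_jp-\partial_j\gd_y,\ e_j),\qquad
\cR(\mu)=(-\Delta_\gs p,\ 0).
\]
For $\mu\in\cW$ such that $p$ is a probability measure integrating $w_{-\theta'}$ for
some $\theta'>\theta$, define
\begin{align}
\fa(\mu)&=2\sum_{j=1}^d\int\big(D\Theta(\mu)[\zeta_j(\mu,y)]\big)^2\,p(\mathrm dy),
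\label{eq:a}\\
\fb(\mu)&=D\Theta(\mu)[\cR(\mu)]
+\sum_{j=1}^d\int D^2\Theta(\mu)[\zeta_j(\mu,y),\zeta_j(\mu,y)]\,p(\mathrm dy).
\label{eq:b}
\end{align}
Lemma~\ref{lem:average} shows that the points of $\cM$ have the required
integrability.

\begin{theorem}\label{th:main}
Let $0<\gamma<1$, $0<\theta<\gamma/2$, $r\ge\max(r_0,\frac d2+4)$, $0<\gd<\gd_0$ and
$t_f>0$. Assume that
\begin{equation}\label{hyp:moment}
\sup_{N\ge1}\bbE\big[\langle p_{N,0},w_{-\gamma}\rangle\big]<\infty ,
\end{equation}
and that $\|\mu_{N,0}-\Gamma_{u_0}\|\to0$ in probability for some $u_0$. Then there
are continuous real processes $v_N$, with $v_{N,0}=0$, such that for every $\gep>0$
\begin{equation}\label{eq:main}
\bbP\Big(\sup_{t\in[0,t_f]}\big\|\mu_{N,Nt}-\Gamma_{u_0+Nt+v_{N,t}}\big\|\le\gep\Big)
\underset{N\to\infty}{\longrightarrow}1 .
\end{equation}
Moreover $v_N$ converges in law in $C([0,t_f])$ to $(bt+aW_t)_{t\le t_f}$, where $W$
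is a standard Brownian motion and
\begin{equation}\label{eq:ab}
b=\frac1{T_\gd}\int_0^{T_\gd}\fb(\Gamma_u)\dd u,\qquad
a^2=\frac1{T_\gd}\int_0^{T_\gd}\fa(\Gamma_u)\dd u .
\end{equation}
\end{theorem}

\begin{rem}
Theorem~\ref{th:main} contains \cite[Theorem~2.4]{LP}. The hypotheses there imply
$\theta<3\gamma/20$ and $r\ge6+\max(r_0,\frac d2)$. They also include a further
smallness condition on $\gd$ and a bound on $p_{N,0}$ in $H^{-r+2}_\theta$, which we do
not need. Our argument does not give the rate $N^{-1/2+\xi}$ of
\cite[Proposition~4.1]{LP}, an intermediate result that is not part of the theorem.
\end{rem}

\begin{rem}
The limit is printed in \cite{LP} as $bt+a^2W_t$. The constant $a^2$ is computed there
as a variance, and agrees with \eqref{eq:ab}, so $bt+aW_t$ is meant. Our $b$ is the one
given by the It\^o expansion in \cite[Section~5]{LP}. The final expression for $b$ in
that section omits the minus sign of the first-order term and the factor $\frac12$ of
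the second-order term. As a check on \eqref{eq:b}, replace $\Theta$ by
$\mu\mapsto\langle p,f(\cdot+m)\rangle$ with $f\in C_c^\infty$. The two terms then
cancel, as they must, since the drift of $\frac1N\sum_if(X_{i,t})$ has no correction
of order $1/N$.
\end{rem}

\subsection{Organization and conventions}
Sections~\ref{sec:moment}, \ref{sec:close} and~\ref{sec:proof} carry out the three
steps of the introduction, under the hypotheses of Theorem~\ref{th:main}. We fix two
more exponents,
\[
\theta<\theta'<\beta<\gamma/2 .
\]
Constants $C$ may change from line to line. They do not depend on $N$, on time, or on
the level $R$ introduced next. Constants $C_R$ may depend on $R$.

\section{A moment bound and compactness}\label{sec:moment}

Let $\cP_R$ be the set of probability measures $p$ on $\bbR^d$ with
$\langle p,w_{-\beta}\rangle\le R$, and let $\cK_R=\cP_R\times\bbR^d$. The first result
says that, for large $R$, the process $\mu_N$ is unlikely to leave $\cK_R$ on the time
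scale $N$.

\begin{proposition}\label{prop:moment}
For all $N\ge1$ and $t\ge0$,
\[
\bbE\Big[\sup_{s\le t}\,\langle p_{N,s},w_{-\beta}\rangle\Big]
\le C\big(1+\sqrt{t/N}\big).
\]
\end{proposition}

\begin{proof}
For $f\in C^2(\bbR^d)$, It\^o's formula and \eqref{eq:centered} give
\begin{equation}\label{eq:Ito f}
\begin{aligned}
\dd\langle p_{N,t},f\rangle={}&\big\langle p_{N,t},\,(1-\tfrac1N)\Delta_\gs f
+V(\mu_{N,t},\cdot)\cdot\nabla f\big\rangle\dd t\\
&+\frac{\sqrt2}N\sum_{i=1}^N
\big(\nabla f(Y_{i,t})-\langle p_{N,t},\nabla f\rangle\big)\cdot\gs\dd B_{i,t}.
\end{aligned}
\end{equation}
Call $M^f$ the local martingale on the second line. Its bracket grows at rate at most
$\frac2N\langle p_{N,t},|\gs\nabla f|^2\rangle$.

Let $\kappa\in(0,1)$ and $c\in[0,1]$. When $p$ is a probability measure we have
$|V(\mu,y)+Ky|\le2\gd\|F\|_\infty$, and so
\begin{equation}\label{eq:Lyapunov}
\begin{aligned}
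c\,\Delta_\gs w_{-\kappa}+V(\mu,\cdot)\cdot\nabla w_{-\kappa}
&\le\kappa\big(\operatorname{Tr}K+C|y|-(1-\kappa)|\gs^{-1}Ky|^2\big)w_{-\kappa}\\
&\le C_\kappa-w_{-\kappa}.
\end{aligned}
\end{equation}
The second inequality holds because the factor in parentheses tends to $-\infty$ as
$|y|\to\infty$. Thus $Z^\kappa_t=\langle p_{N,t},w_{-\kappa}\rangle$ has drift at most
$C_\kappa-Z_t^\kappa$. Localization and Fatou's lemma, applied to $e^tZ^\kappa_t$, yield
\begin{equation}\label{eq:fixed time}
\bbE[Z^\kappa_t]\le\bbE[Z^\kappa_0]+C_\kappa,\qquad t\ge0 .
\end{equation}

Now take $f=w_{-\beta}$. Since $2\beta<\gamma$, we have
$|\gs\nabla f|^2\le Cw_{-\gamma}$. By \eqref{hyp:moment} and \eqref{eq:fixed time} with
$\kappa=\gamma$, it follows that $\bbE\langle M^f\rangle_t\le Ct/N$. Doob's inequality
gives $\bbE\sup_{s\le t}|M^f_s|\le C\sqrt{t/N}$.

Finally, the drift of $Z^\beta$ is negative above the level $C_\beta$. If
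$Z^\beta_s>C_\beta$, integrate \eqref{eq:Ito f} from the last time before $s$ at which
$Z^\beta\le C_\beta$, or from $0$ if there is no such time. This gives the pathwise bound
\[
\sup_{s\le t}Z^\beta_s\le\max(Z^\beta_0,C_\beta)+2\sup_{s\le t}|M^f_s| ,
\]
and we take expectations.
\end{proof}

The next lemma explains the use of this bound.

\begin{lemma}\label{lem:compact}
Let $R>0$.
\begin{enumerate}
\item The set $\cP_R$ is compact in $H^{-r}_\theta$. On it, convergence in norm is
equivalent to weak convergence of measures.
\item On $\cK_R$, the maps $\cU$ and $\cR$ are bounded and continuous with values in
$\mathbf H^{-r}_\theta$, and $\int\|\zeta_j(\mu,y)\|^2p(\mathrm dy)\le C_R$.
\item The set $\cK_R\cap\cV$ is compact, and $\fa$ and $\fb$ are continuous on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\cP_R$ the topology of weak convergence, for which it is compact by Prokhorov's
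theorem and Fatou's lemma. Everything follows from one observation. Let
$A\subset\cK_R$, and let $g$ be a continuous map from $A\times\bbR^d$ to a separable
Hilbert space, with norm at most a constant times $w_{-\theta'}(y)$. Then
\begin{equation}\label{eq:continuity}
\mu\mapsto\int g(\mu,y)\,p(\mathrm dy)\quad\text{is bounded and continuous on }A .
\end{equation}
Indeed, let $\mu_n\to\mu$ in $A$. Skorokhod's representation gives random variables
$\xi_n\sim p_n$ converging almost surely to $\xi\sim p$. The variables $g(\mu_n,\xi_n)$
converge almost surely to $g(\mu,\xi)$. They are bounded in $L^{\beta/\theta'}$ and
$\beta/\theta'>1$, so their expectations converge.

By Lemma~\ref{lem:dirac} we may take $g=\gd_y$, so the inclusion of $\cP_R$ in
$H^{-r}_\theta$ is continuous. It is injective because $C_c^\infty\subset H^r_\theta$.
By compactness it is a homeomorphism onto its image, which proves (1).

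For (2), take $g$ to be successively $F_m(y)$, $\partial_j\gd_y$, $\Delta_\gs\gd_y$ and
$V(\mu,y)\cdot\nabla\gd_y$. The last one has norm at most
$C(1+|y|)w_{-\theta'}^{1/2}(y)\le Cw_{-\theta'}(y)$, and its integral is
$\nabla\cdot(pV(\mu,\cdot))$. This also shows that $\zeta_j$ is continuous on
$\cK_R\times\bbR^d$, with $\|\zeta_j(\mu,y)\|^2\le C_Rw_{-\theta'}(y)$.

By (1), closed bounded subsets of $\cK_R$ are compact. This applies to $\cK_R\cap\cV$,
on which $D\Theta$ and $D^2\Theta$ are therefore bounded. So \eqref{eq:continuity}
applies to the integrands in \eqref{eq:a} and \eqref{eq:b}, which proves (3).
\end{proof}

\section{Proximity to the periodic solution}\label{sec:close}

Fix a multiple $S$ of $T_\gd$ such that $C_\Theta e^{-\lambda S}\le\frac12$, and let
$n_f=\lceil Nt_f/S\rceil$. Let $\cA_{N,\gep}$ be the event that, for every
$0\le n<n_f$,
\[
\mu_{N,nS}\in\cW\qquad\text{and}\qquad
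\sup_{t\le S}\big\|\mu_{N,nS+t}-\Gamma_{\Theta(\mu_{N,nS})+t}\big\|\le\gep .
\]

\begin{proposition}\label{prop:close}
For every $\gep>0$, $\bbP(\cA_{N,\gep})\to1$ as $N\to\infty$.
\end{proposition}

\subsection{Approximate solutions}
For $\eta\ge0$, we call a continuous path $\mu:[0,S]\to\cK_R$ an
\emph{$\eta$-solution in $\cK_R$} if
\[
\sup_{t\le S}\Big\|\mu_t-\mu_0-\int_0^t\cU(\mu_s)\dd s\Big\|\le\eta .
\]

\begin{lemma}\label{lem:exact}
A $0$-solution in $\cK_R$ satisfies $\mu_t=T^t\mu_0$ for $t\le S$.
\end{lemma}

\begin{proof}
The path is $C^1$ by Lemma~\ref{lem:compact}. Let $f$ be a polynomial. Since
$\cL_1^*$ does not raise degrees, $f_s=e^{(t-s)\cL_1^*}f$ is a smooth curve in a
finite-dimensional space of polynomials. The product rule gives
\[
\frac{\mathrm d}{\mathrm ds}\langle p_s,f_s\rangle
=\big\langle p_s,(\gd F_{m_s}-G(\mu_s))\cdot\nabla f_s\big\rangle .
\]
Integrating over $[0,t]$, we obtain \eqref{eq:mild} tested against $f$. Polynomials are
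dense in $H^r_\theta$, so the path is a mild solution, and mild solutions are unique.
\end{proof}

\begin{lemma}\label{lem:block}
Let $R>0$ and $0<\gep\le\gep_0/C_\Theta$. There is $\eta>0$ such that every
$\eta$-solution in $\cK_R$ with $h(\mu_0)\le\gep$ satisfies
\begin{equation}\label{eq:block}
\sup_{t\le S}\|\mu_t-\Gamma_{\Theta(\mu_0)+t}\|\le2C_\Theta\gep
\qquad\text{and}\qquad h(\mu_S)\le\gep .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $\eta_l$-solutions $\mu^l$ in $\cK_R$, with $\eta_l\to0$ and
$h(\mu^l_0)\le\gep$, that violate \eqref{eq:block}. They start in $\cV$. As $\cU$ is
bounded on $\cK_R$,
\[
\|\mu^l_t-\mu^l_s\|\le C_R|t-s|+2\eta_l .
\]
So they take values in a closed bounded, hence compact, subset of $\cK_R$. They are
equicontinuous, because each is continuous and $\eta_l\to0$. By the Arzel\`a-Ascoli
theorem, a subsequence converges uniformly to a path $\mu$, with $\mu_0\in\cV$ and
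$h(\mu_0)\le\gep$.

Since $\cU$ is bounded and continuous on $\cK_R$, the limit is a $0$-solution, so
$\mu_t=T^t\mu_0$. By \eqref{eq:attract},
\[
\sup_{t\le S}\|\mu_t-\Gamma_{\Theta(\mu_0)+t}\|\le C_\Theta\gep .
\]
In particular $\mu_S\in\cV$. Then \eqref{eq:attract}, \eqref{eq:iso} and the choice of
$S$ give $h(\mu_S)\le\gep/2$. Now $\Theta$ and $h$ are continuous on the open set $\cW$,
and $\Gamma$ is uniformly continuous. Hence $\mu^l$ satisfies \eqref{eq:block} far
enough along the subsequence, a contradiction.
\end{proof}

\subsection{The empirical measure as an approximate solution}
Equation \eqref{eq:Ito f} for $f\in H^r_\theta$ and the second line of
\eqref{eq:centered} say that, in $\mathbf H^{-r}_\theta$,
\begin{equation}\label{eq:SDE}
\dd\mu_{N,t}=\cU(\mu_{N,t})\dd t+\frac1N\cR(\mu_{N,t})\dd t+\dd M_{N,t},
\end{equation}
where, writing $B_i^j$ for the coordinates of $B_i$,
\[
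M_{N,t}=\frac{\sqrt2}N\sum_{i=1}^N\sum_{j=1}^d
\int_0^t\zeta_j(\mu_{N,s},Y_{i,s})\dd B^j_{i,s}.
\]
The integrands are continuous by Lemma~\ref{lem:dirac}, so $M_N$ is a continuous local
martingale. We use the Burkholder-Davis-Gundy inequality in the following form
\cite[Theorem~1.1]{MR}: a continuous local martingale $M$ in a Hilbert space, with
$M_0=0$ and scalar bracket $\langle M\rangle$, satisfies
$\bbE\sup_{s\le t}\|M_s\|^4\le C\,\bbE[\langle M\rangle_t^2]$.

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Let $\tau=\inf\{t:\langle p_{N,t},w_{-\beta}\rangle\ge R\}$ and
$\cB_{N,R}=\{\tau>n_fS\}$. Since $n_fS\le CN$, Proposition~\ref{prop:moment} gives
\begin{equation}\label{eq:B}
\bbP(\cB_{N,R}^c)\le C/R .
\end{equation}
Fix $R$ and $\gep\le\gep_0/C_\Theta$, and take $\eta$ from Lemma~\ref{lem:block}. Before
time $\tau$, the bracket of $M_N$ grows at rate
\[
\frac2N\sum_{j=1}^d\int\|\zeta_j(\mu_{N,t},y)\|^2\,p_{N,t}(\mathrm dy)\le\frac{C_R}N .
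\]
Markov's inequality for fourth moments and a union bound give
\[
\bbP\Big(\max_{n<n_f}\,\sup_{t\le S}
\big\|M_{N,(nS+t)\wedge\tau}-M_{N,(nS)\wedge\tau}\big\|>\frac\eta2\Big)
\le\frac{C_R\,n_f}{\eta^4N^2}\underset{N\to\infty}{\longrightarrow}0 .
\]
On $\cB_{N,R}$, the term $\frac1N\cR$ in \eqref{eq:SDE} contributes at most $C_R/N$ over
a block, which is less than $\eta/2$ for large $N$. Also
$\bbP(h(\mu_{N,0})\le\gep)\to1$ by hypothesis.

So on $\cB_{N,R}$, outside an event of vanishing probability, $h(\mu_{N,0})\le\gep$ and
all the paths $(\mu_{N,nS+t})_{t\le S}$, $n<n_f$, are $\eta$-solutions in $\cK_R$. The
second bound in \eqref{eq:block} lets us apply Lemma~\ref{lem:block} to these paths one
after the other. The first bound then shows that $\cA_{N,2C_\Theta\gep}$ occurs. Hence
$\limsup_N\bbP(\cA^c_{N,2C_\Theta\gep})\le C/R$. Since $R$ is arbitrarily large and
$\gep$ arbitrarily small, the proposition follows.
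\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first differentiate \eqref{eq:iso} in time.

\begin{lemma}\label{lem:speed}
If $\mu\in\cK_R\cap\cW$ and $p$ has mean zero, then $D\Theta(\mu)[\cU(\mu)]=1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:McKean} has Lipschitz coefficients, so it has a solution for every
square-integrable initial condition (see \cite[Section~4.2]{CD}). Start it with
$\bar X_0-m\sim p$. Let $m_t=\bbE[\bar X_t]$, let $p_t$ be the law of
$\bar Y_t=\bar X_t-m_t$, and let $\mu_t=(p_t,m_t)$. Then $\mu_0=\mu$,
$\dot m_t=G(\mu_t)$ and
\[
\dd\bar Y_t=V(\mu_t,\bar Y_t)\dd t+\sqrt2\,\gs\dd B_t .
\]
As in \eqref{eq:fixed time}, inequality \eqref{eq:Lyapunov} with $c=1$ shows that
$\mu_t\in\cK_{R+C_\beta}$. The path is weakly continuous, hence continuous in norm by
Lemma~\ref{lem:compact}. Taking expectations in It\^o's formula for polynomials of
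$\bar Y_t$ shows that it is a $0$-solution. So $T^t\mu=\mu_t$ has derivative $\cU(\mu)$
at $t=0$, and the claim follows from \eqref{eq:iso}.
\end{proof}

Let $\tau_N=\inf\{t:\dist(\mu_{N,t},\cM)\ge\gep_0\}$. For $\gep<\gep_0$ we have
$\tau_N>Nt_f$ on $\cA_{N,\gep}$, so $\bbP(\tau_N>Nt_f)\to1$.

\begin{lemma}\label{lem:average}
We have $\cM\subset\cK_R$ for large $R$. For $\phi\in\{\fa,\fb\}$, let $\bar\phi$ be the
mean of $u\mapsto\phi(\Gamma_u)$ over a period. Then, in probability,
\begin{equation}\label{eq:average}
\sup_{t\le t_f}\Big|\frac1N\int_0^{(Nt)\wedge\tau_N}\phi(\mu_{N,s})\dd s
-t\bar\phi\Big|\underset{N\to\infty}{\longrightarrow}0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $R$ so large that the bound in \eqref{eq:B} is at most $\frac12$, and let
$\gep<\gep_0$. By Proposition~\ref{prop:close}, the event $\cA_{N,\gep}\cap\cB_{N,R}$ is
nonempty for large $N$. A block covers a whole period, so every point of $\cM$ is
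within $\gep$ of $\cK_R$. As $\cK_R$ is closed and $\gep$ is arbitrary,
$\cM\subset\cK_R$.

By Lemma~\ref{lem:compact}, $\phi$ is bounded on $\cK_R\cap\cV$ and has a modulus of
continuity $\omega_R$ there. Since $S$ is a multiple of the period,
$\int_0^S\phi(\Gamma_{u+s})\dd s=S\bar\phi$ for every $u$. Therefore, on
$\cA_{N,\gep}\cap\cB_{N,R}$,
\[
\Big|\int_{nS}^{(n+1)S}\phi(\mu_{N,s})\dd s-S\bar\phi\Big|\le S\,\omega_R(\gep),
\qquad n<n_f .
\]
The interval $[0,Nt]$ consists of at most $Nt_f/S$ full blocks and one incomplete block.
On this event, the left side of \eqref{eq:average} is thus at most
$t_f\,\omega_R(\gep)+C_R/N$. The event has probability at least $1-C/R-o(1)$. Let
$N\to\infty$, then $\gep\to0$, then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define
\begin{gather*}
v_{N,t}=\frac1N\int_0^{(Nt)\wedge\tau_N}\fb(\mu_{N,s})\dd s+L_{N,t},\\
L_{N,t}=\int_0^{(Nt)\wedge\tau_N}D\Theta(\mu_{N,s})[\mathrm dM_{N,s}] .
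\end{gather*}
The process $L_N$ is a continuous local martingale, with bracket
\[
\langle L_N\rangle_t=\frac1N\int_0^{(Nt)\wedge\tau_N}\fa(\mu_{N,s})\dd s .
\]
By Lemma~\ref{lem:average}, $v_{N,t}-L_{N,t}\to bt$ and $\langle L_N\rangle_t\to a^2t$,
uniformly on $[0,t_f]$ in probability. By the Dambis-Dubins-Schwarz theorem
\cite[Theorem~V.1.7]{RY}, $L_{N,t}=W^N_{\langle L_N\rangle_t}$ for a standard Brownian
motion $W^N$, possibly on an enlarged probability space. The law of $W^N$ does not
depend on $N$, and its paths are uniformly continuous on compact intervals. Hence
$\sup_{t\le t_f}|v_{N,t}-bt-W^N_{a^2t}|\to0$ in probability. This gives the convergence
in law.

It remains to check that $v_N$ is the phase shift. By Lemma~\ref{lem:dirac}, $\mu_{N,t}$
is a $C^2$ function of $(X_{1,t},\dots,X_{N,t})$. So the finite-dimensional It\^o formula
and the chain rule apply to $\Theta(\mu_{N,t})$ before time $\tau_N$. In view of
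\eqref{eq:SDE} and \eqref{eq:b}, they give
\[
\dd\Theta(\mu_{N,t})=D\Theta(\mu_{N,t})[\cU(\mu_{N,t})]\dd t
+\frac1N\fb(\mu_{N,t})\dd t+D\Theta(\mu_{N,t})[\mathrm dM_{N,t}] .
\]
The measure $p_{N,t}$ is centered and finitely supported, so the first term is
$\mathrm dt$ by Lemma~\ref{lem:speed}. On $\{\tau_N>Nt_f\}$ we obtain
\[
\Theta(\mu_{N,Nt})=\Theta(\mu_{N,0})+Nt+v_{N,t}\pmod{T_\gd},\qquad t\le t_f ,
\]
and consequently
\[
\sup_{t\le t_f}\big\|\mu_{N,Nt}-\Gamma_{u_0+Nt+v_{N,t}}\big\|
\le\sup_{s\le Nt_f}h(\mu_{N,s})
+\sup_{u\in\bbR}\big\|\Gamma_{\Theta(\mu_{N,0})+u}-\Gamma_{u_0+u}\big\| .
\]
The first term tends to $0$ in probability by Proposition~\ref{prop:close}, because $h$
is continuous on $\cW$ and vanishes on the compact set $\cM$. So does the second,
because $\Theta(\mu_{N,0})\to u_0$ in probability. This proves \eqref{eq:main}.
\end{proof}

\appendix

\section{Dirac masses in weighted Sobolev spaces}\label{app}

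\begin{proof}[Proof of Lemma~\ref{lem:dirac}]
The orthonormal Hermite basis $(\psi_l)_{l\in\bbN^d}$ of $L^2_\theta$ satisfies
\[
\cL^*_\theta\psi_l=-\theta\Big(\sum_jk_jl_j\Big)\psi_l,\qquad
\partial_j\psi_l=\gs_j^{-1}\sqrt{\theta k_jl_j}\;\psi_{l-e_j}.
\]
Hence $\|\partial^\alpha f\|_{L^2_\theta}\le C\|f\|_{H^r_\theta}$ for $|\alpha|\le r$. The
integer $n=\lfloor d/2\rfloor+4$ satisfies $\frac d2+3<n\le r$. By the Sobolev embedding
of $H^n$ in $C^3$ on the unit ball centered at $y$, every $f\in H^r_\theta$ is $C^3$, and
\begin{align*}
\max_{|\alpha|\le3}|\partial^\alpha f(y)|^2
&\le C\sum_{|\alpha|\le n}\int_{|x-y|<1}|\partial^\alpha f(x)|^2\dd x\\
&\le C\|f\|^2_{H^r_\theta}\sup_{|x-y|<1}w_{-\theta}(x)
\le C\|f\|^2_{H^r_\theta}\,w_{-\theta'}(y).
\end{align*}
By duality this is the stated bound. It also controls the third derivatives of $f$,
locally in $y$ and uniformly over the unit ball of $H^r_\theta$. Taylor's formula then
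shows that $y\mapsto\gd_y$ is twice differentiable in norm, with locally Lipschitz second
derivatives.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Z.~P. Adams and J.~MacLaurin, \emph{The isochronal phase of stochastic PDE
and integral equations: metastability and other properties}, arXiv:2210.10681.

\bibitem{Banerjee} S.~Banerjee, \emph{Metastability and sharp propagation-of-chaos
thresholds for mean-field interacting diffusions on the circle}, arXiv:2610.08755.

\bibitem{BH} M.~Bena\"im and M.~W. Hirsch, \emph{Asymptotic pseudotrajectories and chain
recurrent flows, with applications}, J. Dynam. Differential Equations \textbf{8} (1996),
141--176.

\bibitem{BGP} L.~Bertini, G.~Giacomin and C.~Poquet, \emph{Synchronization and random
long time dynamics for mean-field plane rotators}, Probab. Theory Related Fields
\textbf{160} (2014), 593--653.

\bibitem{BHP} P.~Bianchi, W.~Hachem and V.~Priser, \emph{Long run convergence of
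discrete-time interacting particle systems of the McKean-Vlasov type}, arXiv:2403.17472.

\bibitem{CD} R.~Carmona and F.~Delarue, \emph{Probabilistic Theory of Mean Field Games
with Applications I}, Springer, 2018.

\bibitem{CC} S.~Chan-ashing and Q.~Cormier, \emph{Metastable confinement of particle
systems near linearly stable McKean-Vlasov equilibria}, arXiv:2610.13655.

\bibitem{Coppini} F.~Coppini, \emph{Long time dynamics for interacting oscillators on
graphs}, Ann. Appl. Probab. \textbf{32} (2022).

\bibitem{Dahms} R.~Dahms, \emph{Long time behavior of a spherical mean field model},
Ph.D. thesis, Technische Universit\"at Berlin, 2002.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical
Systems}, 3rd ed., Springer, 2012.

\bibitem{Gartner} J.~G\"artner, \emph{On the McKean-Vlasov limit for interacting
diffusions}, Math. Nachr. \textbf{137} (1988), 197--248.

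\bibitem{GPS} G.~Giacomin, C.~Poquet and A.~Shapira, \emph{Small noise and long time
phase diffusion in stochastic limit cycle oscillators}, J. Differential Equations
\textbf{264} (2018); arXiv:1512.04436.

\bibitem{Katzenberger} G.~S. Katzenberger, \emph{Solutions of a stochastic differential
equation forced onto a manifold by a large drift}, Ann. Probab. \textbf{19} (1991),
1587--1628.

\bibitem{KC} H.~J. Kushner and D.~S. Clark, \emph{Stochastic Approximation Methods for
Constrained and Unconstrained Systems}, Springer, 1978.

\bibitem{LPa} E.~Lu\c con and C.~Poquet, \emph{Existence, stability and regularity of
periodic solutions for nonlinear Fokker-Planck equations}, J. Dynam. Differential
Equations \textbf{36} (2024). Statement numbers refer to arXiv:2107.02468.

\bibitem{LP} E.~Lu\c con and C.~Poquet, \emph{Periodicity and longtime diffusion for mean
field systems in $\bbR^d$}, arXiv:2107.02473.

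\bibitem{MR} C.~Marinelli and M.~R\"ockner, \emph{On the maximal inequalities of
Burkholder, Davis and Gundy}, Expo. Math. \textbf{34} (2016), 1--26.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole
d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. \textbf{1464},
Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
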